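\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Kar}{\mathrm{Kar}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\too}{\longrightarrow}

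\begin{document}

\title{Picard groups, weight structures, and two-term presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Bondarko and Tabuada which
reduce the Picard group of a symmetric monoidal triangulated category
with a bounded weight structure to the Picard group of its heart. The
proofs start from the axioms and work with two-term presentations of
objects. They use no weight complex functor, spectral sequence,
conservativity theorem, or enhancement. For the second theorem they also
remove the Noetherian hypothesis and the need for non-maximal primes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}
Bondarko and Tabuada \cite{BT15,BT17} showed that a weight structure
often forces every $\otimes$-invertible object of a triangulated category
to be a shift of an object of the heart. In this article we derive their
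results directly from the definition of a weight structure.

Throughout, $(\cT,\otimes,\one)$ is a non-zero symmetric monoidal
triangulated category, with $\otimes$ exact in each variable, and $w$ is
a weight structure on $\cT$ whose heart $\cH$ contains $\one$ and is
stable under $\otimes$; see \S\ref{sec:weight}. Following \cite{BT15},
$\cT$ is said to have the {\em $w$-Picard property} when
$(a,n)\mapsto a[n]$ is an isomorphism
$\Pic(\cH)\times\bbZ\simeq\Pic(\cT)$. An additive symmetric monoidal
category is {\em local} when the tensor product of two non-zero objects
is non-zero. The main theorem is the following:

\begin{theorem}[Bondarko--Tabuada]\label{thm:main1}
Let $w$ be bounded. Suppose that the Karoubization $\Kar(\cH)$ is
semi-simple and local or, more generally, that there is a full,
conservative, additive, symmetric monoidal functor $G\colon\cH\to\cA$
to a local semi-simple abelian category. Then $\cT$ has the $w$-Picard
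property.
\end{theorem}

The first hypothesis is that of the preprint \cite[Thm.~1.1]{BT15}, and
the second is that of the published version \cite[Thm.~1.1]{BT17}. The
first is the special case $G\colon\cH\hookrightarrow\Kar(\cH)$, a
Karoubian semi-simple category being abelian \cite[A.2.10]{AK}. All that
we use of semi-simplicity is that epimorphisms split.

The second theorem passes from residue fields to a ring of coefficients:

\begin{theorem}\label{thm:main2}
Let $w$ be bounded and let $R$ be an indecomposable commutative ring.
Suppose that:
\begin{itemize}
\item[(A1)] The heart $\cH$ is $R$-linear, and its modules of morphisms
are finitely generated and projective;
\item[(A2)] For each maximal ideal $\fm\subset R$ we are given a pair
$(\cT_\fm,w_\fm)$ of the same kind as $(\cT,w)$, not necessarily bounded,
and a weight-exact symmetric monoidal functor
$\iota_\fm\colon\cT\to\cT_\fm$ which induces a fully faithful functor
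from $\cH\otimes_RR/\fm$ to the heart $\cH_\fm$.
\end{itemize}
If each $\cT_\fm$ has the $w_\fm$-Picard property, then $\cT$ has the
$w$-Picard property.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] In \cite[Thm.~1.2]{BT15} the ring $R$ is Noetherian, the
modules of morphisms are finitely generated and flat (hence projective),
and a stronger form of (A2) is imposed at every prime ideal. That result
is therefore a special case of Theorem \ref{thm:main2}.
\item[(ii)] Boundedness is not listed in the statement of
\cite[Thm.~1.2]{BT15}, but it is used in the proof there. It cannot be
omitted; see Remark \ref{rk:bounded}.
\end{itemize}
\end{remark}

The proof of Theorem \ref{thm:main1} in \cite{BT15} extends $w$ to the
Karoubization of $\cT$, builds homological functors out of weight
complexes, computes the second page of a K\"unneth spectral sequence, and
concludes by a conservativity theorem. The proof of Theorem
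\ref{thm:main2} uses weight complexes again, with a second conservativity
theorem. When $\cT$ has a monoidal $\infty$-categorical enhancement, one
can now avoid the spectral sequence: there is an exact weight complex
functor $\cT\to K^b(\cH)$ (Sosnilo \cite{Sosnilo}), which is symmetric
monoidal (Aoki \cite{Aoki}) and detects weights (Bondarko
\cite[Thm.~1.5.1]{Bondarko-Pure}). The work then lies in these three
results. Kumallagov's recent direct treatment of finite cellular isotropic
spectra \cite{Kumallagov} also relies on Bondarko's detection theorem.

We keep from \cite{BT15} the idea of looking at the extreme weight, but
need none of this machinery. An object $a$ of weights $\leq0$ has a
presentation $a_1\stackrel{d}{\to}a_0\to a$ with $a_0,a_1\in\cH$, and it
has weights $\leq-1$ as soon as $d$ has a section. The diagram chase which
presents the tensor product of two modules shows, under the hypotheses of
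Theorem \ref{thm:main1}, that $a\otimes b$ can have weights $\leq-1$ only
if $a$ or $b$ does. An invertible object can therefore be shifted so that
both it and its inverse have weights $\leq0$, and by orthogonality both
then lie in the heart. Everything that these proofs need about weight
structures is proved in \S\ref{sec:weight}.

\section{Applications}\label{sec:applications}
For the applications to mixed motives and noncommutative mixed motives we
refer to \cite{BT17}. To illustrate the weaker assumptions of Theorem
\ref{thm:main2}, we record that the topological application of
\cite[\S2]{BT15} now follows without a Noetherian hypothesis. Write
$\cD_c(E)$ for the derived category of compact modules over a commutative
symmetric ring spectrum $E$.

\begin{theorem}\label{thm:spectra}
If $E$ is connective and the ring $\pi_0(E)$ is indecomposable, then
$\Pic(\cD_c(E))\simeq\Pic(\pi_0(E))\times\bbZ$.
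\end{theorem}

This result is known by other methods. It is due to
Hopkins--Mahowald--Sadofsky \cite{HMS} for the sphere spectrum and to
Fausk \cite{Fausk} for ordinary rings. For the general case see
Baker--Richter \cite{BR} and Mathew--Stojanoska \cite[Thm.~2.4.4]{MS}.

\section{Weight structures}\label{sec:weight}
We use the cohomological convention, as in \cite{Bondarko-Weight,BT15}.
The material of this section is standard; proofs are included so that the
whole argument is visible.

\begin{definition}[{\cite[Def.~1.1.1]{Bondarko-Weight}, \cite{Pauksztello}}]
\label{def:weight}
A {\em weight structure} on $\cT$ is a pair of full additive subcategories
$(\cT^{w\geq0},\cT^{w\leq0})$ such that, with
$\cT^{w\geq n}:=\cT^{w\geq0}[-n]$ and $\cT^{w\leq n}:=\cT^{w\leq0}[-n]$:
\begin{itemize}
\item[(i)] Both subcategories are closed under retracts in $\cT$;
\item[(ii)] $\cT^{w\geq1}\subset\cT^{w\geq0}$ and
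$\cT^{w\leq-1}\subset\cT^{w\leq0}$;
\item[(iii)] (Orthogonality) $\Hom(\cT^{w\geq0},\cT^{w\leq-1})=0$;
\item[(iv)] Each $a\in\cT$ lies in a distinguished triangle
$x\to a\to y\to x[1]$ with $x\in\cT^{w\geq0}$ and $y\in\cT^{w\leq-1}$.
\end{itemize}
\end{definition}

The {\em heart} is $\cH:=\cT^{w\geq0}\cap\cT^{w\leq0}$, and the shifts of
its objects are called {\em pure}. The weight structure is {\em bounded}
if each object lies in some $\cT^{w\geq m}\cap\cT^{w\leq n}$. An exact
functor is {\em weight-exact} if it preserves both subcategories.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $\Hom(a,\cT^{w\leq-1})=0$, then $a\in\cT^{w\geq0}$. If
$\Hom(\cT^{w\geq0},a)=0$, then $a\in\cT^{w\leq-1}$. Consequently, all the
$\cT^{w\geq n}$ and $\cT^{w\leq n}$ are closed under extensions.
\item[(ii)] Each $a\in\cT^{w\leq0}$ lies in a distinguished triangle
\begin{equation}\label{eq:cover}
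a'\stackrel{i}{\too}a_0\stackrel{p}{\too}a\too a'[1]
\qquad\text{with } a_0\in\cH,\ a'\in\cT^{w\leq0}\,.
\end{equation}
If $p=0$, then $a\in\cT^{w\leq-1}$.
\item[(iii)] If $w$ is bounded, then
$\cT^{w\leq0}\otimes\cT^{w\leq0}\subset\cT^{w\leq0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a triangle $x\to a\to y\to x[1]$ as in Definition
\ref{def:weight}(iv).

(i) If $a\to y$ vanishes, then $a$ is a retract of $x$. If $x\to a$
vanishes, then $a$ is a retract of $y$. Classes defined by the vanishing
of $\Hom$'s are closed under extensions.

(ii) Put $a_0:=x$ and $a':=y[-1]$. Then $a_0$ is an extension of $a$ by
$a'$, so it lies in $\cT^{w\leq0}$ and hence in $\cH$. If $p=0$, then $a$
is a retract of $a'[1]$.

(iii) We claim that an exact functor $F$ sending $\cH$ into weights
$\leq0$ sends each $a\in\cT^{w\leq0}\cap\cT^{w\geq-r}$ into weights
$\leq0$. This is clear for $r=0$. For $r>0$, the object $a'$ of
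\eqref{eq:cover} is an extension of $a_0$ by $a[-1]$, so it lies in
$\cT^{w\geq1-r}$. As $F(a)$ is an extension of $F(a')[1]$ by $F(a_0)$, the
claim follows by induction. Apply it first to $c\otimes-$ with $c\in\cH$,
and then to $-\otimes b$ with $b\in\cT^{w\leq0}$.
\end{proof}

Call an object {\em normalized} if it lies in $\cT^{w\leq0}$ but not in
$\cT^{w\leq-1}$. By orthogonality,
$\cT^{w\geq m}\cap\cT^{w\leq m-1}=0$. Hence the non-zero objects of $\cH$
are normalized and, when $w$ is bounded, for every $a\neq0$ there is
exactly one $n\in\bbZ$ such that $a[n]$ is normalized.

\subsection{Presentations}
Given $a\in\cT^{w\leq0}$, choose a triangle \eqref{eq:cover} for $a$ and
a triangle $a''\to a_1\to a'\to a''[1]$ of the same kind for $a'$. Let $d$
be the composite $a_1\to a'\to a_0$. We call
\[
a_1\stackrel{d}{\too}a_0\stackrel{p}{\too}a
\]
a {\em presentation} of $a$. Thus $a_0,a_1\in\cH$ and $p\circ d=0$. The
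morphism $d$ is the last differential of a weight complex of $a$ in the
sense of \cite{Bondarko-Weight}. Such presentations are also common in
silting theory; see for example \cite[\S3]{IJY}.

\begin{lemma}\label{lem:exact}
Let $F\colon\cT\to\cT'$ be an exact functor to a triangulated category
with a weight structure $w'$, such that
$F(\cT^{w\leq0})\subset\cT'{}^{w'\leq0}$. For every presentation as above
and every $c$ in the heart of $w'$, the following sequence is exact:
\[
\Hom(c,Fa_1)\too\Hom(c,Fa_0)\too\Hom(c,Fa)\too0\,.
\]
\end{lemma}

\begin{proof}
Apply $\Hom(c,F-)$ to the two triangles, and note that $\Hom(c,Fa'[1])$
and $\Hom(c,Fa''[1])$ vanish by orthogonality.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}
We first show that only upper bounds on weights matter. The argument is
the analogue of a familiar one for modules over a connective ring spectrum
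(compare \cite[\S2.9]{SAG}).

\begin{proposition}\label{prop:criterion}
Let $w$ be bounded. Suppose that $a\otimes b\simeq\one[n]$, with $a$ and
$b$ normalized, implies $n=0$. Then $\cT$ has the $w$-Picard property.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the normalized shifts of an invertible object and of
its inverse. By hypothesis, $a\otimes b\simeq\one$. For
$y\in\cT^{w\leq-1}$ we have $y\otimes b\in\cT^{w\leq-1}$ by Lemma
\ref{lem:basic}(iii). Since $-\otimes b$ is an equivalence,
\[
\Hom(a,y)\simeq\Hom(\one,y\otimes b)=0\,.
\]
So $a\in\cH$ by Lemma \ref{lem:basic}(i), and likewise $b\in\cH$. Hence
$\Pic(\cH)\times\bbZ\to\Pic(\cT)$ is surjective. If $(c,n)$ is in its
kernel, then $c$ and $c[n]\simeq\one$ are both normalized, so $n=0$ and
$c\simeq\one$.
\end{proof}

Since $\one[n]$ is normalized only for $n=0$, Theorem \ref{thm:main1}
follows from the next result.

\begin{proposition}\label{prop:product}
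Under the hypotheses of Theorem \ref{thm:main1}, the tensor product of two
normalized objects $a$ and $b$ is normalized.
\end{proposition}

\begin{proof}
We know that $a\otimes b\in\cT^{w\leq0}$. Suppose that
$a\otimes b\in\cT^{w\leq-1}$. Choose presentations
$a_1\stackrel{d}{\to}a_0\stackrel{p}{\to}a$ and
$b_1\stackrel{e}{\to}b_0\stackrel{q}{\to}b$, put
$c:=a_0\otimes b_0\in\cH$, and consider the commutative diagram
\[
\xymatrix@C=3.2em@R=1.7em{
& a_0\otimes b_1\ar[d]^-{\id\otimes e} & \\
a_1\otimes b_0\ar[r]^-{d\otimes\id}\ar[d]_-{\id\otimes q}
& c\ar[d]^-{\id\otimes q} & \\
a_1\otimes b\ar[r]_-{d\otimes\id}
& a_0\otimes b\ar[r]_-{p\otimes\id} & a\otimes b\,.
}
\]
By Lemma \ref{lem:basic}(iii), Lemma \ref{lem:exact} applies to the
functors $-\otimes b$, $a_1\otimes-$, and $a_0\otimes-$, that is, to the
bottom row and to the two columns. As $\Hom(c,a\otimes b)=0$, the morphism
$\id\otimes q\colon c\to a_0\otimes b$ lifts to $a_1\otimes b$, and from
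there to a morphism $\alpha\colon c\to a_1\otimes b_0$. The difference
$\id_c-(d\otimes\id)\circ\alpha$ is killed by $\id\otimes q$, so it lifts
to a morphism $\beta\colon c\to a_0\otimes b_1$. We obtain the following
identity in $\cH$:
\begin{equation}\label{eq:key}
\id_{a_0\otimes b_0}=(d\otimes\id)\circ\alpha+(\id\otimes e)\circ\beta\,.
\end{equation}

Let $u\colon Ga_0\to x$ and $v\colon Gb_0\to y$ be the cokernels of $Gd$
and $Ge$ in $\cA$. Applying $G$ to \eqref{eq:key} and composing with
$u\otimes v$ gives $u\otimes v=0$. But $u$ and $v$ have sections, hence so
does $u\otimes v$, and therefore $x\otimes y=0$. Since $\cA$ is local, one
of the factors vanishes, say $x$. Then $Gd$ has a section, which by
fullness is of the form $Gs$. By conservativity $d\circ s$ is invertible,
so $p\circ d=0$ forces $p=0$. By Lemma \ref{lem:basic}(ii) we get
$a\in\cT^{w\leq-1}$, a contradiction.
\end{proof}

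\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}
As in \cite{BT15} and \cite{Fausk}, the proof rests on Nakayama's lemma
and the connectedness of $\mathrm{Spec}(R)$. Here they are applied to a
single finitely presented $R$-module $M$, through two textbook facts. If
$\Tor_1^R(M,R/\fm)=0$, then $M_\fm$ is free
\cite[Ch.~II, \S3.2]{Bourbaki}. If $M_\fm$ is free for every maximal ideal
$\fm$, then $M$ is projective of locally constant rank
\cite[Ch.~II, \S5.2]{Bourbaki}.

\begin{proposition}\label{prop:fibres}
Assume (A1)--(A2). Let $a\in\cT$ be a normalized object such that every
$\iota_\fm(a)$ is pure. Then every $\iota_\fm(a)$ is a non-zero object of
$\cH_\fm$.
\end{proposition}

\begin{proof}
Choose a triangle \eqref{eq:cover} and write $h(x):=\Hom(a_0,x)$, with $R$
acting through $\End(a_0)$. The module $M:=h(a)$ is finitely presented by
Lemma \ref{lem:exact} and (A1). It is non-zero, because it contains
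$p\neq0$.

Fix $\fm$, and put $\kappa:=R/\fm$ and $\iota:=\iota_\fm$. The functor
$\iota$ induces a natural map
\begin{equation}\label{eq:basechange}
h(x)\otimes_R\kappa\too\Hom(\iota a_0,\iota x)\,,
\end{equation}
which is bijective for $x\in\cH$ by (A2). It is then bijective for every
$x\in\cT^{w\leq0}$, since by Lemma \ref{lem:exact} both sides turn a
presentation of $x$ into a right exact sequence. There are two cases:
\begin{itemize}
\item[(a)] If $M\otimes_R\kappa=0$, then $M_\fm=0$ by Nakayama's lemma.
\item[(b)] If $M\otimes_R\kappa\neq0$, then
$\Hom(\iota a_0,\iota a)\neq0$, so $\iota a$ is normalized. Being pure, it
is a non-zero object of $\cH_\fm$. By orthogonality
$\iota a\to\iota a'[1]$ vanishes, so $\iota(i)$ is a split monomorphism.
By \eqref{eq:basechange}, the first map of the exact sequence
$h(a')\to h(a_0)\to M\to0$ becomes injective after applying
$-\otimes_R\kappa$. The same is then true of the inclusion of its image in
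$h(a_0)$. As $h(a_0)$ is projective, this means that
$\Tor_1^R(M,\kappa)=0$.
\end{itemize}
In both cases $M_\fm$ is free. Since $\mathrm{Spec}(R)$ is connected and
$M\neq0$, the module $M$ is projective of constant positive rank. Hence
case (b) holds for every $\fm$.
\end{proof}

Now let $a$ and $b$ be normalized, with $a\otimes b\simeq\one[n]$. The
objects $\iota_\fm(a)$ and $\iota_\fm(b)$ are invertible, and therefore
pure, for every $\fm$. By Proposition \ref{prop:fibres} they are non-zero
objects of $\cH_\fm$. So $\cT_\fm\neq0$, and both $\one$ and
$\one[n]\simeq\iota_\fm(a)\otimes\iota_\fm(b)$ lie in $\cH_\fm$. By
orthogonality $n=0$, and Theorem \ref{thm:main2} follows from Proposition
\ref{prop:criterion}.\qed

\begin{remark}[Boundedness]\label{rk:bounded}
Theorem \ref{thm:main2} fails for unbounded $w$, even when $R$ is a field
$k$. Let $\cT$ be the bounded derived category of finitely generated
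graded modules over $S=k[t]$, with $\deg t=1$, and let $k_j$ be the module
$k$ placed in degree $j$. Let $\cX$, $\cY$, $\cZ$ be the triangulated
subcategories generated by $\{k_j\}_{j\geq0}$, by $S$, and by
$\{k_j\}_{j<0}$, respectively. For a graded module $N$, we have
$\mathrm{Ext}^\ast(S,N)=0$ if $N_0=0$, and $\mathrm{Ext}^\ast(k_j,N)=0$ if
$t\colon N_j\to N_{j+1}$ is bijective. Therefore
\[
\Hom(\cX,\cY)=\Hom(\cX,\cZ)=\Hom(\cY,\cZ)=0\,.
\]
Together the three subcategories generate all the twists $S(j)$, so they
form a semi-orthogonal decomposition $\cT=\cX\ast\cY\ast\cZ$, where $\ast$
denotes the class of extensions. Give $\cY\simeq\cD^b(k)$ its standard
weight structure. The closures under retracts of $\cX\ast\cY^{w\geq0}$ and
$\cY^{w\leq0}\ast\cZ$ then form a weight structure on $\cT$. An object $x$
of its heart satisfies $\Hom(\cX,x)=\Hom(x,\cZ)=0$ and so lies in $\cY$.
Thus the heart consists of the objects $S^{\oplus r}$.

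The symmetric monoidal functor $-\otimes_SS/(t-1)\colon\cT\to\cD^b(k)$
kills $\cX$ and $\cZ$ and is an equivalence on $\cY$. It is therefore
weight-exact and an equivalence on hearts. So (A1)--(A2) hold, also in the
form given in \cite{BT15}, and $\cD^b(k)$ has the Picard property. But
$S(1)$ is invertible and not pure.
\end{remark}

\section{Proof of Theorem \ref{thm:spectra}}
We check the hypotheses of Theorem \ref{thm:main2} as in \cite{BT15}, with
$R:=\pi_0(E)$. The object $E$ generates $\cD_c(E)$ as a thick subcategory,
and $\Hom(E,E[n])=0$ for $n>0$. By
\cite[Thm.~4.3.2 II and Prop.~5.2.2]{Bondarko-Weight}, there is then a
bounded weight structure whose heart consists of the retracts of the
objects $E^{\oplus r}$. The functor $\pi_0$ identifies this heart with the
symmetric monoidal category of finitely generated projective $R$-modules,
which gives (A1).

Let $\iota_\fm\colon\cD_c(E)\to\cD^b(R/\fm)$ be base change along
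$E\to HR\to H(R/\fm)$. On hearts it is $P\mapsto P/\fm P$, and it is
weight-exact by the claim in the proof of Lemma \ref{lem:basic}(iii) and
its dual. This gives (A2). The categories $\cD^b(R/\fm)$ have the Picard
property by Theorem \ref{thm:main1}, so Theorem \ref{thm:main2} yields
$\Pic(\cD_c(E))\simeq\Pic(R)\times\bbZ$.\qed

\end{document}
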